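\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\be}{\bar\eta}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Viscous free surface flows over a curved bottom]
{Global solvability for viscous free surface flows over a curved bottom without surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a horizontally infinite layer of viscous incompressible fluid, in two and three dimensions, between a free surface and a rigid bottom. Gravity acts and surface tension is absent. We prove global solvability and algebraic decay for small data over every smooth bottom whose depth is bounded, is bounded away from zero, and has bounded derivatives. The initial height is subject to a low frequency condition, which integrable functions satisfy. The proof combines time weighted maximal regularity, decay estimates of an analytic semigroup, and a pointwise estimate for stationary Stokes flows in the layer.
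\end{abstract}

\maketitle

\section{Introduction}

Let $N\in\{2,3\}$ and $d=N-1$. Fix a function $b\in C^\infty(\R^d)$ such that
\begin{equation}\label{bottom}
b_0:=\inf b>0,\qquad \sup|\pd^\beta b|<\infty\quad\text{for every multi-index $\beta$.}
\end{equation}
For an unknown height $\eta=\eta(y',t)$, $y'\in\R^d$, put
\[
\Omega(t)=\{-b(y')<y_N<\eta(y',t)\},\quad
\Gamma(t)=\{y_N=\eta(y',t)\},\quad \Gamma_b=\{y_N=-b(y')\}.
\]
A fluid in $\Omega(t)$ with velocity $\Bv=(\Bv',v_N)$ and pressure $\mathfrak q$, measured from the hydrostatic pressure, obeys
\begin{equation}\label{NS}
\left\{\begin{aligned}
\pd_t\eta+\Bv'\cdot\nabla'\eta&=v_N&&\text{on $\Gamma(t)$,}\\
\pd_t\Bv+(\Bv\cdot\nabla)\Bv-\mu\Delta\Bv+\nabla\mathfrak q=0,\quad \dv\Bv&=0&&\text{in $\Omega(t)$,}\\
(\mu\D(\Bv)-\mathfrak q\Id)\mathbf n+c_g\eta\,\mathbf n&=0&&\text{on $\Gamma(t)$,}\\
\Bv&=0&&\text{on $\Gamma_b$,}
\end{aligned}\right.
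\end{equation}
with $(\eta,\Bv)|_{t=0}=(\eta_0,\Bv_0)$. Here $\D(\Bv)=\nabla\Bv+(\nabla\Bv)^{\mathsf T}$, $\mathbf n$ is the outer unit normal, and $\mu,c_g>0$ are the viscosity and the gravitational acceleration. After a change of the units of length and time, which preserves \eqref{bottom}, we may assume $\mu=c_g=1$.

We review the earlier work. Beale \cite{Beale81} solved \eqref{NS} locally in time, allowing a non-flat bottom. With surface tension, he obtained small global solutions \cite{Beale84}, and their decay was studied by Beale and Nishida \cite{BN}. Large time existence without surface tension was considered by Sylvester \cite{Syl} and by Tani and Tanaka \cite{TT}; see \cite{GT2,Wang} for a discussion of these papers and of the role of decay.

Guo and Tice introduced an energy method in which low norms decay while the highest norm of $\eta$ may grow. They treated horizontally periodic flows over a curved bottom \cite{GT1}, and the three-dimensional infinite layer over a flat bottom under a low frequency condition \cite{GT2}. For the latter case see also Hataya and Kawashima \cite{HK} and Gui \cite{Gui}. Wang \cite{Wang} removed the low frequency condition and included $N=2$, again for a flat bottom, and Sun and Wang \cite{SW} extended this to compressible fluids. It is pointed out in \cite{Wang} that global well-posedness for the infinite layer over a curved bottom is open, the key point being the decay of solutions. We know of no later solution.

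Our purpose is to solve this problem for $N=2,3$ and every $b$ satisfying \eqref{bottom}. The bottom need not be nearly flat, periodic, or flat at infinity.

The following heuristic explains the difficulty. The height is transported along the surface and is hardly damped at high frequencies, so one must control the time integral of $\|\nabla'\Bv'\|_{L_\infty}$. Long waves over a gentle bottom satisfy $\pd_t\eta\approx\frac13\dv'(b^3\nabla'\eta)$, with surface velocity $-\frac12b^2\nabla'\eta$. If $b$ is constant, each horizontal derivative gains a factor $t^{-1/2}$. Otherwise the derivative may fall on $b$, and nothing is gained. For integrable data, the $L_2$ norm of the velocity then decays at best like $t^{-3/4}$ for $N=2$ and $t^{-1}$ for $N=3$.

Our scheme comes from the work of Saito and Shibata \cite{SaS} on flows of infinite depth with surface tension, which builds on Shibata \cite{Shi}. They put all right members into an exponentially stable problem, for which maximal regularity holds with time weights. The remainder is a Duhamel integral of an analytic semigroup, whose forcing lies in the domain of the generator. In our setting the first problem is the Stokes system with the height removed, and the forcing of the second one is the normal trace of a solenoidal field.

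Three further ingredients are needed.
\begin{enumerate}[(i)]
\item The Fourier transform does not diagonalize the semigroup. We obtain its decay from bounded analyticity and duality.
\item We improve the $L_2$ decay of the velocity to a pointwise bound of order $t^{-1}$ by an estimate for stationary flows. It uses Widman's hole filling \cite{Wid} for $N=3$, and a Saint-Venant type argument in the spirit of \cite{LS} for $N=2$.
\item The rate $t^{-1}$ is not integrable. We show that it still limits the growth of the highest norm to $t^{1/4}$. Interpolating between decaying and growing norms, as Guo and Tice do, then closes the argument.
\end{enumerate}

Section \ref{sec:main} states the results, and Section \ref{sec:pre} collects facts on the Stokes equations. The stationary flow generated by a height is studied in Section \ref{sec:stat}, the semigroup in Section \ref{sec:sg}, and the nonlinear terms in Section \ref{sec:nonl}. Section \ref{sec:weight} contains the time weighted estimates, from which the theorems are deduced in Section \ref{sec:proof}.

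\section{Main results}\label{sec:main}

\subsection{The transformed problem}
Let $\Omega=\{-b(x')<x_N<0\}$, and identify $\Sigma=\{x_N=0\}$ with $\R^d$. Write $\jp{\xi}=(1+|\xi|^2)^{1/2}$. Fix a smooth function $\zeta(x_N)$ which equals $1$ near $0$ and vanishes for $x_N\le-b_0/2$. Set
\[
\be=\zeta(x_N)\,\mathcal F^{-1}\big[e^{\jp{\xi}x_N}\widehat\eta(\xi,t)\big](x'),\qquad
\Theta(x,t)=(x',x_N+\be(x,t)).
\]
By Plancherel's theorem, $\|\be\|_{H^m(\Omega)}\le C\|\eta\|_{H^{m-1/2}(\R^d)}$. If $|\pd_N\be|\le1/2$, then $\Theta(\cdot,t)$ is a diffeomorphism of $\Omega$ onto $\Omega(t)$.

Let $M=\nabla\Theta$ and $\nabla^\eta=M^{-\mathsf T}\nabla$. Define $\Delta^\eta$ and $\D^\eta$ by replacing $\nabla$ with $\nabla^\eta$. For $u=\Bv\circ\Theta$ and $p=\mathfrak q\circ\Theta$, the system \eqref{NS} is equivalent to
\begin{equation}\label{flat}
\left\{\begin{aligned}
\pd_t\eta+u'\cdot\nabla'\eta&=u_N&&\text{on $\Sigma$,}\\
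\pd_tu-\Delta u+\nabla p=f,\quad \dv u&=\dv G&&\text{in $\Omega$,}\\
(\D(u)-p\Id)e_N+\eta e_N&=h&&\text{on $\Sigma$,}\\
u&=0&&\text{on $\Gamma_b$,}
\end{aligned}\right.
\end{equation}
with $(\eta,u)|_{t=0}=(\eta_0,u_0)$, where
\begin{align}
f&=(\Id-M^{\mathsf T})(\pd_tu-\Delta u)
+M^{\mathsf T}\Big[(\Delta^\eta-\Delta)u+\frac{\pd_t\be}{1+\pd_N\be}\pd_Nu-(u\cdot\nabla^\eta)u\Big],\notag\\
G&=(-\pd_N\be\,u',\ \nabla'\be\cdot u'),\qquad
h=\D(u)e_N-\Pi\,\D^\eta(u)(-\nabla'\eta,1)^{\mathsf T}.\label{fGh}
\end{align}
The matrix $\Pi$ is defined by $\Pi w=w+w_N(\nabla'\eta,0)$. As in \cite{SaS}, the momentum equation has been multiplied by $M^{\mathsf T}$ and the stress condition by $\Pi$, so that $f$ and $h$ contain no pressure. Note that
\begin{equation}\label{divG}
\dv G=\nabla'\be\cdot\pd_Nu'-\pd_N\be\,\dv'u',\qquad \pd_t\eta=(u-G)_N\ \text{ on $\Sigma$.}
\end{equation}

\subsection{Notation}
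We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on $b$, on indices, and on the parameters $k,\kappa$ below. The $H^s(\R^d)$ norm is denoted by $|\cdot|_s$.

Choose a smooth nonincreasing $\vartheta$ with $\vartheta(-b_0)=1$ and $\vartheta=0$ on $[-3b_0/4,0]$. The relation $x_N=z-(b(x')-b_0)\vartheta(z)$ defines coordinates $(x',z)\in\R^d\times(-b_0,0)$ on $\Omega$. For $i\le d$, let $Z_i$ be differentiation in $x_i$ at fixed $z$. These vector fields are tangent to $\pd\Omega$, and $Z_i=\pd_i$ for $x_N\ge-3b_0/4$. The space $H^{l,j}$ is defined by the norm
\[
\|u\|_{l,j}=\sum_{|\beta|\le j}\|Z^\beta u\|_{H^l(\Omega)}.
\]
These norms are logarithmically convex in $j$, up to constants. Moreover $\|u\|_{L_\infty}\lesssim\|u\|_{1,2}$, and $|u|_{j+l-1/2}\lesssim\|u\|_{l,j}$ for the trace on $\Sigma$ when $l=1,2$.

For a time interval $I$ we put
\begin{align*}
U_j(u;I)&=\|u\|_{L_2(I,H^{2,j})}+\|\pd_tu\|_{L_2(I,H^{0,j})}+\sup_I\|u\|_{1,j},\\
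E_j(\eta;I)&=\sup_I\big(|\eta|_{j+3/2}+|\pd_t\eta|_{j+1/2}\big),\\
Y(\eta;I)&=\sup_I\big(\|\be\|_{W^2_\infty}+\|\pd_t\be\|_{W^1_\infty}\big),\\
F_j(f,G,h;I)&=\|f\|_{L_2(I,H^{0,j})}+\|G\|_{H^1(I,H^{0,j})}+\|\dv G\|_{L_2(I,H^{1,j})}\\
&\quad+\|h\|_{L_2(I,H^{j+1/2})}+\|h\|_{H^{1/4}(I,H^j)}.
\end{align*}
Arguments are omitted when they are clear. Sobolev's embedding gives $Y\lesssim E_2$.

We call $I\subset[0,\infty)$ \emph{admissible} if its length lies in $[1/2,1]$, and we set $t_I=1+\sup I$. On admissible intervals, the trace theorems of \cite[Chapter 4]{LM} bound both the last term of $U_j$ and $\|\nabla u|_\Sigma\|_{H^{1/4}(I,H^j)}$ by the first two terms of $U_j$. For $t\ge1$, $\CP(t)$ is the partition of $(0,t)$ into $\lceil t\rceil$ equal intervals. These intervals are admissible.

Low frequencies are measured by
\[
[\eta_0]_\kappa=\sup_{0<R\le1}R^{-2\kappa}\|\widehat\eta_0\|_{L_2(|\xi|\le R)}.
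\]
We have $[\eta_0]_\kappa\lesssim\|\eta_0\|_{L_1}$ if $\kappa\le d/4$.

\subsection{Global solvability for the transformed problem}
The compatibility conditions are
\begin{equation}\label{comp}
\dv u_0=\dv G(\eta_0,u_0)\ \text{ in $\Omega$},\qquad u_0=0\ \text{ on $\Gamma_b$.}
\end{equation}

\begin{thm}\label{thm:flat}
Let $N\in\{2,3\}$ and assume \eqref{bottom}. There is $\kappa_0\in[1/4,1/2)$, depending only on $b$ and equal to $1/4$ if $N=2$, with the following property. For each $\kappa\in[\kappa_0,1/2)$ and each integer $k\ge31$ there are $\varepsilon_0,r_0>0$ such that, whenever \eqref{comp} holds and
\[
\varepsilon:=\|u_0\|_{1,k}+|\eta_0|_{k+3/2}+[\eta_0]_\kappa\le\varepsilon_0,
\]
the system \eqref{flat} has a global solution with $p\in L_{2,\rm loc}([0,\infty),H^{1,k})$ and
\begin{equation}\label{grow}
U_k(u;I)+E_k(\eta;I)\lesssim\varepsilon\,t_I^{1/4}\quad\text{for all admissible $I$.}
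\end{equation}
For $t\ge0$ it satisfies
\begin{equation}\label{decay}
\begin{gathered}
|\eta(t)|_{9/2}\lesssim\varepsilon\jp{t}^{-\kappa},\qquad
|\nabla'\eta(t)|_{7/2}+\|u(t)\|_{1,2}\lesssim\varepsilon\jp{t}^{-\kappa-1/2},\\
\|u(t)\|_{L_\infty}+\|\nabla u\|_{L_2((t,t+1),L_\infty)}\lesssim\varepsilon\jp{t}^{-1}.
\end{gathered}
\end{equation}
It is the only solution with $U_k+E_k<\infty$ and $U_3\le r_0$ on every admissible interval.
\end{thm}

\subsection{Global solvability for the original problem}

\begin{thm}\label{thm:orig}
Assume \eqref{bottom} and let $k\ge31$ be an integer. Let $\kappa=1/4$ if $N=2$, and let $\kappa\in(0,1/2)$ be arbitrary if $N=3$. There is $\varepsilon_1>0$ such that, if $\dv\Bv_0=0$, $\Bv_0|_{\Gamma_b}=0$ and
\[
\|\Bv_0\|_{H^{k+1}(\Omega(0))}+\|\eta_0\|_{H^{k+3/2}(\R^d)}+\|\eta_0\|_{L_1(\R^d)}\le\varepsilon_1,
\]
then \eqref{NS} has a global strong solution. As $t\to\infty$,
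\[
\|\eta(t)\|_{H^{9/2}}=O(t^{-\kappa}),\quad
\|\Bv(t)\|_{H^1(\Omega(t))}=O(t^{-\kappa-1/2}),\quad
\|\Bv(t)\|_{L_\infty(\Omega(t))}=O(t^{-1}).
\]
\end{thm}

\begin{rmk}
For a flat bottom no low frequency condition is needed \cite{Wang}. We do not know whether it can be dropped for a general bottom. The number $31$ has not been optimized.
\end{rmk}

\section{Preliminaries}\label{sec:pre}

Let $V=\{\psi\in H^1(\Omega)^N:\dv\psi=0,\ \psi|_{\Gamma_b}=0\}$, and let $H$ be its closure in $L_2$. Put
\[
\gamma\psi=\psi_N|_\Sigma,\qquad a(\varphi,\psi)=\frac12\int_\Omega\D(\varphi):\overline{\D(\psi)}\,dx.
\]
The inner product of $L_2(\R^d)$ is written $\jp{\cdot,\cdot}$, and that of $H^s(\R^d)$ is written $\jp{\cdot,\cdot}_s$. For $i\in\mathbf Z^d$, let $\omega_i=i+(0,1)^d$ and let $\omega_i^*$ be the concentric cube of side $3$. The parts of $\Omega$ below these cubes are $\Omega_i$ and $\Omega_i^*$.

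\subsection{The stationary Stokes equations}
Consider
\begin{equation}\label{stat}
-\Delta\varphi+\nabla p=f,\quad\dv\varphi=g,\quad(\D(\varphi)-p\Id)e_N|_\Sigma=h,\quad\varphi|_{\Gamma_b}=0 .
\end{equation}

\begin{lem}\label{lem:stat}
The following hold, with constants independent of $i$.
\begin{enumerate}[$(1)$]
\item $\|\psi\|_{H^1(\Omega_i)}\lesssim\|\D(\psi)\|_{L_2(\Omega_i)}$ if $\psi=0$ on $\Gamma_b$. In particular, $a$ is coercive on $V$.
\item For integers $m\ge2$, \eqref{stat} is uniquely solvable with
\[
\|\varphi\|_{H^m}+\|p\|_{H^{m-1}}\lesssim\|f\|_{H^{m-2}}+\|g\|_{H^{m-1}}+|h|_{m-3/2}.
\]
\item If $(\varphi,p)\in H^6\times H^5$ solves \eqref{stat} with $f=0$, $g=0$ and $h'=0$, then
\[
\|\varphi\|_{H^6(\Omega_i)}+\|\nabla p\|_{H^4(\Omega_i)}\lesssim\|\D(\varphi)\|_{L_2(\Omega_i^*)}+\|\gamma\varphi\|_{H^{11/2}(\omega_i^*)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
These are classical estimates; see \cite{ADN,SoSc,Beale81}. They are uniform in $i$ because, by \eqref{bottom}, the translates of $b$ are precompact in $C^m_{\rm loc}$ for every $m$.

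Assertion (1) is Korn's inequality. For (2), extend each column $\Omega_i$ above $\Sigma$, and extend $g|_{\Omega_i}$ to have mean zero. Bogovskii's operator on the extended columns then gives a bounded right inverse of $\dv$ from $L_2$ into the $H^1$ fields vanishing on $\Gamma_b$. Together with (1), it yields a unique weak solution in $H^1\times L_2$. The local regularity estimates for the stress and no-slip conditions, squared and summed over $i$, give (2).

Assertion (3) is the local estimate for the slip condition, in which the normal velocity and the tangential stress are prescribed on $\Sigma$. Its lower order terms are $\|\varphi\|_{H^1(\Omega_i^*)}$ and the $L_2(\Omega_i^*)$ norm of $p$ minus its mean. Both are bounded by $\|\D(\varphi)\|_{L_2(\Omega_i^*)}$, by (1) and Ne\v cas' inequality.
\end{proof}

\subsection{Maximal regularity}
Next consider
\begin{equation}\label{stokes}
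\begin{gathered}
\pd_tu-\Delta u+\nabla p=f,\qquad\dv u=\dv G,\\
(\D(u)-p\Id)e_N|_\Sigma=h,\qquad u|_{\Gamma_b}=0,\qquad u(0)=u_0 .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:mr}
Let $j\ge0$, $t\ge1$ and $\CP(t)=\{I_1,\dots,I_n\}$. Suppose that $F_j(f,G,h;(0,t))<\infty$ and that $G=0$ for $x_N\le-b_0/2$. Let $u_0\in H^{1,j}$ vanish on $\Gamma_b$ and satisfy $\dv u_0=\dv G(0)$. Then \eqref{stokes} has a unique solution on $(0,t)$, with $p\in L_2((0,t),H^{1,j})$. For some $c>0$ independent of $t$,
\[
U_j(u;I_m)\lesssim e^{-cm}\|u_0\|_{1,j}+\sum_{l\le m}e^{-c(m-l)}F_j(f,G,h;I_l)\qquad(1\le m\le n).
\]
\end{lem}

\begin{proof}
Uniqueness follows from the energy identity.

{\bf Step 1}: Reduction to $G=0$. In the strip $-b_0<x_N<0$, solve $\Delta\theta=\dv G$ with $\theta=0$ on the top and $\pd_N\theta=0$ on the lower side. Then $\|\nabla\theta\|_{L_2}\lesssim\|G\|_{L_2}$ and $\|\theta\|_{H^3}\lesssim\|\dv G\|_{H^1}$. Let $\zeta_1(x_N)$ equal $1$ for $x_N\ge-b_0/2$ and $0$ for $x_N\le-3b_0/4$, and put
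\[
\psi=\zeta_1\nabla\theta+\Big(\zeta_1'\int_{-b_0}^{x_N}\nabla'\theta\,dy_N,\ 0\Big).
\]
Then $\dv\psi=\zeta_1\Delta\theta+\zeta_1'\int_{-b_0}^{x_N}\Delta\theta\,dy_N=\dv G$. The construction commutes with $\pd_t$ and $\nabla'$, so $U_j(\psi;I_l)\lesssim F_j(I_l)$. We subtract $\psi$ from $u$.

{\bf Step 2}: The case $j=0$. Extend $f$ and $h$ by zero outside $(0,t)$. Since $1/4<1/2$, the $H^{1/4}(\R)$ norm of $h$ is bounded by the $\ell_2$ sum of its norms on the $I_l$. Fix $c_1>0$ smaller than the bottom of the spectrum of the form $a$ in $H$. For $\re\lambda\ge-c_1$, testing the resolvent problem with its solution gives
\[
(1+|\lambda|)\|u\|_{L_2}^2+\|u\|_{H^1}^2\lesssim\|f\|_{L_2}\|u\|_{L_2}+|h|_0\|u\|_{L_2}^{1/2}\|u\|_{H^1}^{1/2}.
\]
With Lemma \ref{lem:stat} (2), this yields
\[
|\lambda|\|u\|_{L_2}+\|u\|_{H^2}+\|p\|_{H^1}\lesssim\|f\|_{L_2}+|\lambda|^{1/4}|h|_0+|h|_{1/2}.
\]
The Paley--Wiener theorem now solves the problem with $u_0=0$. The problem with $f=h=0$ and $u_0\in V$ is solved by the spectral theorem. Thus, on $(0,\infty)$ and with the weight $e^{c_1\tau}$, the norm of $u$ in $L_2(H^2)\cap H^1(L_2)$ and that of $p$ in $L_2(H^1)$ are bounded by the equally weighted norms of the data.

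{\bf Step 3}: The case $j\ge1$. The operator $\mathcal L_iu=Z_iu-(u\cdot\nabla)Z_i+(\dv Z_i)u$ generates the Piola action of the flow of $Z_i$. This action preserves $V$ and is a translation near $\Sigma$. The pair $(\mathcal L_iu,Z_ip)$ solves \eqref{stokes} with data $\mathcal L_if+f_i$, $\pd_ih$ and $\mathcal L_iu_0$. Here $f_i$ is a linear combination of $u,\nabla u,\nabla^2u,\nabla p$ with smooth bounded coefficients. Hence the weighted estimate follows by induction on $j$, the differentiation being justified by difference quotients along the flow.

Finally, the solution on $I_m$ depends only on the data on $I_1,\dots,I_m$. Applying the weighted estimate to these data proves the lemma.
\end{proof}

\section{The stationary flow generated by a height}\label{sec:stat}

For $\eta\in L_2(\R^d)$, define $\CB\eta\in V$ and $\CA\eta$ by
\[
a(\CB\eta,\psi)=\jp{\eta,\gamma\psi}\quad(\psi\in V),\qquad\CA\eta=\gamma\CB\eta.
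\]
Thus $\CB\eta$ solves \eqref{stat} with $f=0$, $g=0$ and $h=\eta e_N$. By Lemma \ref{lem:stat},
\begin{equation}\label{Breg}
\|\CB\eta\|_{H^m}+|\CA\eta|_{m-1/2}\lesssim|\eta|_{m-3/2}\qquad(m\ge2).
\end{equation}

\begin{lem}\label{lem:garding}
For $s\ge1/2$ there are $c,C>0$ such that
$\jp{\CA\eta,\eta}_s\ge c|\eta|_{s-1/2}^2-C|\eta|_0^2$ for all real $\eta\in H^s$.
\end{lem}

\begin{proof}
Let $\eta^\sharp$ be the part of $\eta$ with frequencies $|\xi|\ge1$. The formulas
\[
\widehat\varphi_0=\frac{\widehat{\eta^\sharp}}{2|\xi|}\,\big(-i\xi x_N,\ 1-|\xi|x_N\big)e^{|\xi|x_N},\qquad
\widehat p_0=-\widehat{\eta^\sharp}\,e^{|\xi|x_N}
\]
define a Stokes flow in the lower half-space with surface stress $\eta^\sharp e_N$. The field $\CB\eta-\zeta\varphi_0$ solves \eqref{stat} with $h=(\eta-\eta^\sharp)e_N$ and with $f,g$ supported in $\operatorname{supp}\zeta'$. All Sobolev norms of these data are $\lesssim|\eta|_0$. Hence $\CA\eta=(2|D|)^{-1}\eta^\sharp+\mathcal R\eta$ with $|\mathcal R\eta|_{2s}\lesssim|\eta|_0$, and the claim follows.
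\end{proof}

The next estimate replaces the gain from horizontal derivatives that is available over a flat bottom.

\begin{prp}\label{prp:sup}
Let $\eta\in H^{9/2}$ be real, $\varphi=\CB\eta$ and $\varrho=|\CA\eta|_{11/2}$. Then
\begin{equation}\label{sumest}
\|\varphi\|_{H^6}+|\nabla'\eta|_{7/2}\lesssim\|\varphi\|_{H^1}+\varrho .
\end{equation}
Moreover, for some $\alpha\in(0,1)$ depending only on $b$,
\begin{equation}\label{supest}
\|\varphi\|_{W^4_\infty}\lesssim\varrho+
\begin{cases}
\|\varphi\|_{H^1}^{1/2}\,|\CA\eta|_0^{1/2}&(N=2),\\[2pt]
\|\varphi\|_{H^1}^{1-\alpha}\varrho^\alpha&(N=3).
\end{cases}
\end{equation}
\end{prp}

\begin{proof}
Let $p$ be the pressure of $\varphi$, and put
\[
P=p|_\Sigma,\qquad e=\gamma\varphi=\CA\eta,\qquad Q=\int_{-b}^0\varphi'\,dx_N .
\]
Then $\dv'Q=-e$, and $\eta=2\pd_N\varphi_N-P$ on $\Sigma$. Let $m_i$ be the right member in Lemma \ref{lem:stat} (3). Squaring that estimate and summing over $i$ gives \eqref{sumest}. By Sobolev's embedding,
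\begin{equation}\label{cell}
\|\varphi\|_{W^4_\infty(\Omega_i)}+\sup_{\Omega_i}\big(|p-P|+|\nabla'P|+|Q|\big)\lesssim m_i .
\end{equation}
It therefore suffices to bound $\sup_im_i$.

Test the Stokes equations with $\varpi\varphi$, where $\varpi(x')$ is bounded and Lipschitz, and write $p=P+(p-P)$. Since $\nabla'\varpi\cdot Q-\varpi e=\dv'(\varpi Q)$, we obtain
\begin{equation}\label{ident}
\begin{aligned}
\frac12\int_\Omega\varpi|\D(\varphi)|^2
&=\int_\Omega\big((p-P)\Id-\D(\varphi)\big)\nabla\varpi\cdot\varphi\\
&\quad+2\int_\Sigma\varpi e\,\pd_N\varphi_N-\int_{\R^d}\varpi\nabla'P\cdot Q .
\end{aligned}
\end{equation}

{\bf Case 1}: $N=2$. Take $\varpi=e^{-\delta|x_1-i_0|}$ with $0<\delta\le1$, and let $W$ be the left member of \eqref{ident}. Then $\sum_i\varpi(i)m_i^2\lesssim W+\varrho^2$. From \eqref{cell} and \eqref{ident},
\[
W\lesssim\delta(W+\varrho^2)+\big(\varrho+\delta^{-1/2}\|Q\|_{L_\infty}\big)(W+\varrho^2)^{1/2},
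\]
with a constant independent of $\delta$. Fixing $\delta$ small gives $m_{i_0}^2\lesssim\varrho^2+\|Q\|_{L_\infty}^2$. Finally,
\[
\|Q\|_{L_\infty}^2\le2|Q|_0|\pd_1Q|_0\lesssim\|\varphi\|_{L_2}|e|_0 .
\]

{\bf Case 2}: $N=3$. For integers $R\ge1$, let $B_R=i_0+(-R,R)^2$, and let $W(R)$ be the integral of $|\D(\varphi)|^2$ over the part of $\Omega$ below $B_R$. Take $0\le\varpi\le1$ equal to $1$ on $B_{2R}$, supported in $B_{3R}$, with $|\nabla'\varpi|\lesssim1/R$. Let $P_R$ be the mean of $P$ over $A_R=B_{3R}\setminus B_{2R}$. The last term of \eqref{ident}, with its sign, equals
\[
\int_{\R^2}(P-P_R)(\nabla'\varpi\cdot Q-\varpi e).
\]
As $A_R$ is connected, Poincar\'e's inequality gives $\|P-P_R\|_{L_2(A)}\lesssim R\|\nabla'P\|_{L_2(A)}$ for both $A=A_R$ and $A=B_{3R}$. Furthermore,
\[
\sum_{\omega_i\subset A_R}m_i^2\lesssim W(4R)-W(R)+\varrho^2,\qquad
\sum_{\omega_i\subset B_{3R}}m_i^2\lesssim W(4R)+\varrho^2 .
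\]
Consequently \eqref{cell} and \eqref{ident} imply
\[
W(R)\le C\big(W(4R)-W(R)+\varrho^2\big)+CR\varrho\,\big(W(4R)+\varrho^2\big)^{1/2}.
\]
By Young's inequality, $(C+1)W(R)\le(C+\frac12)W(4R)+C'R^2\varrho^2$. Hence
\[
W(R)\le4^{-2\alpha}W(4R)+C'R^2\varrho^2
\]
for some $\alpha\in(0,1)$. Iteration from $R=2$ yields
\[
m_{i_0}\lesssim \ell^{-\alpha}\|\varphi\|_{H^1}+\ell^{1-\alpha}\varrho\qquad\text{for all $\ell\ge1$.}
\]
Optimizing in $\ell$ gives \eqref{supest}.
\end{proof}

\section{A $C_0$-analytic semigroup}\label{sec:sg}

\subsection{Generation and boundedness}
Let $\mathcal H=H\times L_2(\R^d)$, with norm $\|\cdot\|$. For $y=(v,\eta)$ and $\tilde y=(\psi,\theta)$ in $V\times L_2(\R^d)$, put
\[
\mathfrak a(y,\tilde y)=a(v,\psi)+\jp{\eta,\gamma\psi}-\jp{\gamma v,\theta}.
\]
This form is continuous, and $\re\mathfrak a(y,y)=a(v,v)$. It is therefore accretive, and it is coercive after adding $\|y\|^2$. If $-L$ denotes the associated operator, then $L$ generates an analytic contraction semigroup $S(t)$ on $\mathcal H$. The equation $\pd_ty=Ly$ is the linearization of \eqref{flat}. We have $S(t)^*=\mathcal JS(t)\mathcal J$, where $\mathcal J(v,\eta)=(v,-\eta)$.

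Let $y=(v,\eta)\in D(L)$. Then $(Ly)_2=\gamma v$, and $a(v+\CB\eta,\psi)=-((Ly)_1,\psi)_{L_2}$ for $\psi\in V$. Hence
\begin{equation}\label{dom}
\|v\|_{H^1}^2\lesssim\|y\|\,\|Ly\|,\qquad\|v+\CB\eta\|_{H^1}+|\CA\eta|_0\lesssim\|Ly\| .
\end{equation}
Also, $\jp{\eta,\gamma\psi}=(\nabla\be,\psi)_{L_2}$ for $\psi\in V$. Thus
\begin{equation}\label{indom}
(0,\eta)\in D(L)\quad\text{and}\quad\|L(0,\eta)\|\lesssim|\eta|_{1/2}\qquad\text{if $\eta\in H^{1/2}$.}
\end{equation}

\begin{lem}\label{lem:anal}
For all $t>0$, $\|LS(t)y\|\lesssim t^{-1}\|y\|$.
\end{lem}

\begin{proof}
By \cite[Section II.4.a]{EN}, it suffices to show that $|\lambda|\|y\|\lesssim\|g\|$ whenever $(\lambda-L)y=g$ and $\re\lambda>0$. For large $|\lambda|$, this follows from the sectoriality of the form.

Let $|\lambda|$ be bounded. Testing with $y$ gives $\|v\|_{H^1}^2\lesssim\|g\|\|y\|$. Testing with $(v,0)$ then gives $|\jp{\eta,\gamma v}|\lesssim\|g\|\|y\|$. Testing with $(0,\eta)$ gives $|\lambda||\eta|_0^2\lesssim\|g\|\|y\|$. Altogether $|\lambda|\|y\|^2\lesssim\|g\|\|y\|$.
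\end{proof}

\subsection{Decay estimates}

\begin{prp}\label{prp:decay}
Let $0<\kappa<1/2$, $w\in V$ and $\eta_0\in H^1$. For $t\ge0$ and $l=0,1$,
\begin{align}
\|L^lS(t)(0,\gamma w)\|&\lesssim\jp{t}^{-1/2-l}\|w\|_{H^1},\label{dec1}\\
\|L^lS(t)(0,\eta_0)\|&\lesssim\jp{t}^{-\kappa-l}\big(|\eta_0|_1+[\eta_0]_\kappa\big).\label{dec2}
\end{align}
\end{prp}

\begin{proof}
Bounded times are covered by \eqref{indom}. For large $t$, the case $l=1$ follows from the case $l=0$ by Lemma \ref{lem:anal} and $S(t)=S(t/2)^2$. So let $l=0$ and $t\ge1$.

Take $\tilde y\in\mathcal H$ and put $(v,\eta)=S(t)\mathcal J\tilde y$. By \eqref{dom} and Lemma \ref{lem:anal}, $\|\CB\eta\|_{H^1}\lesssim t^{-1/2}\|\tilde y\|$. Therefore
\[
\big|\big(S(t)(0,\gamma w),\tilde y\big)_{\mathcal H}\big|=|\jp{\eta,\gamma w}|=|a(\CB\eta,w)|\lesssim t^{-1/2}\|\tilde y\|\|w\|_{H^1},
\]
which is \eqref{dec1}.

Next split $\eta_0=\eta^\flat+\eta^\sharp$ at the frequency $|\xi|=t^{-1/2}$. The low part satisfies $|\eta^\flat|_0\lesssim t^{-\kappa}[\eta_0]_\kappa$. Put $q=\nabla'(-\Delta')^{-1}\eta^\sharp$ and $w=(\zeta'q,-\zeta\dv'q)$. Then $w\in V$ and $\gamma w=\eta^\sharp$. Summing over dyadic shells and using $2\kappa<1$, we get
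\[
\|w\|_{H^1}\lesssim|q|_2\lesssim|\eta_0|_1+t^{1/2-\kappa}[\eta_0]_\kappa .
\]
Now \eqref{dec2} follows from \eqref{dec1} and the contractivity of $S(t)$.
\end{proof}

\section{Estimates of the nonlinear terms}\label{sec:nonl}

In this section $I$ is admissible and $f,G,h$ are given by \eqref{fGh}.

\begin{lem}\label{lem:nonl}
Let $Y(\eta;I)\le1/2$. Suppose that $u=u_1+u_2$ with
\[
K:=U_2(u_1;I)+\|u_2\|_{H^1(I,W^4_\infty)}\le1 .
\]
\begin{enumerate}[$(1)$]
\item For $2\le j\le k$, $F_j\lesssim(Y+K)U_j(u)+KE_j(\eta)$.
\item If $E_2(\eta)\le1$, then $F_2+\sup_I\|G\|_{H^1}\lesssim(E_2(\eta)+U_2(u))K$.
\item If two pairs $(\eta,u)$ and $(\tilde\eta,\tilde u)$ satisfy $E_2+U_2\le\delta$ with $\delta$ small, then the difference of their nonlinear terms satisfies
$F_2\lesssim\delta\,\big(E_2(\eta-\tilde\eta)+U_2(u-\tilde u)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in the coordinates $(x',z)$. The following quantities are $\lesssim K$:
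\begin{gather*}
\sup_I\|u\|_{L_\infty},\qquad\|\nabla u\|_{L_2(I,L_\infty)},\qquad
\|(\pd_tu,\nabla^2u)\|_{L_2(I,L_{2,z}L_{\infty,x'})},\\
\|\nabla u|_\Sigma\|_{W_2^{1/4}(I,L_\infty)} .
\end{gather*}
The last one is the Slobodeckij norm. For $u_1$ these bounds follow from $H^2(\R^d)\subset L_\infty$ and the trace theorems, and for $u_2$ they are immediate.

Let $c$ denote smooth functions of $\nabla\be$ vanishing at $0$, and $\tilde c$ arbitrary smooth functions of $\nabla\be$. By \eqref{fGh} and \eqref{divG}, each of $f$, $G$, $\pd_tG$, $\dv G$ and $\nabla\dv G$ is a sum of terms of three types:
\begin{enumerate}[(a)]
\item $c\,\pd_tu$ and $c\,\nabla^2u$;
\item $\chi u$ and $\chi\nabla u$, where $\chi$ is one of $c$, $\tilde c\,\nabla^2\be$, $\tilde c\,\pd_t\be$, $\nabla\pd_t\be$;
\item $\tilde c\,u\nabla u$.
\end{enumerate}
The term $h$ is the trace of a sum of terms $c\nabla u$.

(1) For each $z$ we use Moser's composition estimate and
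\begin{equation}\label{moser}
|g_1g_2|_j\lesssim\|g_1\|_{L_\infty}|g_2|_j+|g_1|_j\|g_2\|_{L_\infty}.
\end{equation}
They give
\[
\|c\|_{L_\infty}+\|\chi\|_{L_\infty}\lesssim Y,\qquad\sup_z|c|_j+\|\chi\|_{0,j}\lesssim E_j .
\]
Thus the terms (a) and (b) are bounded in $L_2(I,H^{0,j})$ by $YU_j+KE_j$, and the terms (c) by $KU_j+K^2E_j$. The norm of $h$ in $L_2(I,H^{j+1/2})$ is bounded by that of $c\nabla u$ in $L_2(I,H^{1,j})$, which involves only terms of types (a) and (b).

It remains to consider $h$ in $H^{1/4}(I,H^j)$. On $\Sigma$, the function $c$ is bounded by $E_j$ in $L_\infty(I,H^{j+1/2})\cap W^1_\infty(I,H^{j-1/2})$, hence in $C^{1/2}(I,H^j)$. It is bounded by $Y$ in $C^{1/2}(I,L_\infty)$. Applying \eqref{moser} to the time differences of $c\nabla u$, we find
\[
\|c\nabla u\|_{H^{1/4}(I,H^j)}\lesssim Y\|\nabla u\|_{H^{1/4}(I,H^j)}+E_j\|\nabla u\|_{W_2^{1/4}(I,L_\infty)}\lesssim YU_j+KE_j .
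\]

(2) The terms (c) have just been bounded by $KU_2+K^2E_2$. All the other terms are linear in $u$. For $u_1$, the argument of (1) bounds them by $(Y+E_2)U_2(u_1)\lesssim E_2K$. For $u_2$, use the Leibniz rule and put the factor containing $u_2$ in $L_\infty$. At most four space derivatives fall on it, so the bound is again $E_2K$. The same splitting gives $\sup_I\|G\|_{H^1}\lesssim E_2K$.

(3) Write the differences of the coefficients $c,\tilde c$ by the mean value formula. Each resulting term contains a difference as one factor, and at least one further factor of size $\delta$. The estimates of (1), with $j=2$ and $u_2=0$, apply to these terms.
\end{proof}

\section{Time weighted estimates}\label{sec:weight}

We first fix $\kappa_0$. Set
\[
\nu=\nu(\kappa)=\tfrac56(1+\kappa)-\tfrac1{24},
\]
so that $\nu\ge1$ for $\kappa\ge1/4$. If $N=2$, let $\kappa_0=1/4$. If $N=3$, choose $\kappa_0\in[1/4,1/2)$ such that
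\begin{equation}\label{kappa0}
(1-\alpha)(\kappa+\tfrac12)+\alpha\nu(\kappa)\ge1\qquad\text{for $\kappa\ge\kappa_0$,}
\end{equation}
with $\alpha$ from Proposition \ref{prp:sup}. This is possible, because the left member is increasing and equals $1+5\alpha/24$ at $\kappa=1/2$.

Let $\kappa\in[\kappa_0,1/2)$, $k\ge31$ and $T\ge1$. Let $(\eta,u)$ solve \eqref{flat} on $[0,T]$ with $U_k+E_k<\infty$. Put $\varphi=\CB\eta$ and
\begin{align*}
K(I)&=U_2(u+\varphi;I)+\|\varphi\|_{H^1(I,W^4_\infty)},\\
X=X(T)&=\sup_I\Big\{t_IK(I)+t_I^{1/2}Y(\eta;I)+t_I^\kappa\big(E_2(\eta;I)+U_2(u;I)\big)\Big\},
\end{align*}
where $I$ runs over the admissible subintervals of $[0,T]$. Lemma \ref{lem:nonl} will be used with $u_1=u+\varphi$ and $u_2=-\varphi$.

\begin{prp}\label{prp:apriori}
There is $\delta>0$, independent of $T$, with the following property. If $X\le\delta$ and $\Lambda:=\varepsilon+X^2$, then $X\lesssim\Lambda$. Moreover, \eqref{grow} and \eqref{decay} hold on $[0,T]$ with $\Lambda$ in place of $\varepsilon$.
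\end{prp}

\begin{proof}
An admissible interval $I$ is covered by at most three members of $\CP(\max\{1,\sup I\})$. Hence Lemma \ref{lem:mr} transfers polynomial time weights from the data to the solution on all admissible intervals.

{\bf Step 1}: Decomposition. Let $u^1$ solve \eqref{stokes} with the initial value $u_0$ and the nonlinear terms $f,G,h$ of $(\eta,u)$. Put
\[
v=u-u^1,\qquad w=u^1-G,\qquad r=v+\varphi .
\]
These fields take values in $V$. By \eqref{divG}, $y=(v,\eta)$ solves
\begin{equation}\label{duh}
\pd_ty=Ly+(0,\gamma w),\qquad y(0)=(0,\eta_0).
\end{equation}
The field $r$ solves \eqref{stokes} with force $\pd_t\varphi$, with $G=0$ and $h=0$, and with $r(0)=\CB\eta_0$. Finally,
\begin{equation}\label{eta}
u=u^1+r-\varphi,\qquad\pd_t\eta+u'\cdot\nabla'\eta+\CA\eta=u^1_N+r_N\ \text{ on $\Sigma$.}
\end{equation}

{\bf Step 2}: Decay in $L_2$. Lemma \ref{lem:nonl} (2) gives $F_2(I)+\sup_I\|G\|_{H^1}\lesssim X^2t_I^{-1-\kappa}$. By Lemma \ref{lem:mr},
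\begin{equation}\label{u1}
U_2(u^1;I)+\sup_I\|w\|_{H^1}\lesssim\Lambda t_I^{-1-\kappa}.
\end{equation}
We apply Duhamel's formula to \eqref{duh} and use Proposition \ref{prp:decay}. Since $0<\kappa<1/2$, we get for $l=0,1$
\[
\|L^ly(t)\|\lesssim\varepsilon\jp{t}^{-\kappa-l}+\Lambda\int_0^t\jp{t-\tau}^{-1/2-l}\jp{\tau}^{-1-\kappa}\,d\tau\lesssim\Lambda\jp{t}^{-\kappa-l}.
\]
In view of \eqref{dom}, \eqref{duh} and \eqref{u1}, this implies
\begin{equation}\label{low}
|\eta|_0\lesssim\Lambda\jp{t}^{-\kappa},\quad
\|\varphi\|_{H^1}\lesssim\Lambda\jp{t}^{-\kappa-1/2},\quad
|\pd_t\eta|_0+|\CA\eta|_0\lesssim\Lambda\jp{t}^{-\kappa-1}.
\end{equation}

{\bf Step 3}: Growth of the highest norms. Let $s=k+3/2$ and
\[
\mathsf H=\sup_{0\le\tau\le T}\jp{\tau}^{-1/4}|\eta(\tau)|_s,\qquad \mathsf h_I=\sup_I|\eta|_s .
\]
Fix $t\in[1,T]$. In this step, sums run over $I\in\CP(t)$ and integrals over $(0,t)$. Put
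\[
\mathsf B=\mathsf Ht^{1/4},\qquad\mathsf U^2=\sum U_k(u;I)^2,\qquad\mathsf R^2=\sum U_{k+1}(r;I)^2 .
\]
Then $\sum t_I^{-1}\mathsf h_I^2\lesssim\mathsf B^2$. The first equation of \eqref{flat} and \eqref{moser} give
\begin{equation}\label{etat}
\sup_I|\pd_t\eta|_{k+1/2}\lesssim U_k(u;I)+K(I)\mathsf h_I .
\end{equation}
Hence Lemma \ref{lem:nonl} (1) yields $F_k(I)\lesssim Xt_I^{-1/2}U_k(u;I)+Xt_I^{-1}\mathsf h_I$. By Lemma \ref{lem:mr},
\begin{equation}\label{u1high}
\sum t_IU_k(u^1;I)^2\lesssim\varepsilon^2+X^2(\mathsf U^2+\mathsf B^2).
\end{equation}
Lemma \ref{lem:mr} with $j=k+1$, together with \eqref{Breg}, gives
\[
\mathsf R^2\lesssim\varepsilon^2+\int|\pd_t\eta|_{k-1/2}^2,\qquad
\sum U_k(\varphi;I)^2\lesssim\int\big(|\eta|_{s-1}^2+|\pd_t\eta|_{k-1/2}^2\big).
\]
By interpolation, \eqref{low} and \eqref{etat}, for every $\theta>0$,
\[
\int|\pd_t\eta|_{k-1/2}^2\le\theta(\mathsf U^2+X^2\mathsf B^2)+C_\theta\Lambda^2 .
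\]
We insert these bounds in $u=u^1+r-\varphi$ and take $\theta$ and $\delta$ small. The result is
\begin{equation}\label{UR}
\mathsf U^2+\mathsf R^2\lesssim\Lambda^2+X^2\mathsf B^2+\int|\eta|_{s-1}^2 .
\end{equation}

Now take the $H^s$ inner product of the second equation of \eqref{eta} with $\eta$. As usual for transport equations, this is justified by mollification. The commutator estimate of Kato and Ponce \cite{KP} gives
\begin{equation}\label{KP}
|\jp{u'\cdot\nabla'\eta,\eta}_s|\lesssim\|\nabla'u'\|_{L_\infty(\Sigma)}|\eta|_s^2+\|\nabla'\eta\|_{L_\infty}|u'|_s|\eta|_s .
\end{equation}
The time integral of the right member is
\[
\lesssim\sum K(I)\mathsf h_I^2+\sum Y(I)U_k(u;I)\mathsf h_I\lesssim X\mathsf B^2+X\mathsf U\mathsf B .
\]
By \eqref{u1high} and the Cauchy--Schwarz inequality,
\[
\int|\jp{u^1_N,\eta}_s|\lesssim\sum U_k(u^1;I)\mathsf h_I\lesssim(\varepsilon+X\mathsf U+X\mathsf B)\mathsf B .
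\]
Since $|r_N|_{s+1}\lesssim\|r\|_{2,k+1}$, we also have
\[
\int|\jp{r_N,\eta}_s|\lesssim\mathsf R^2+\int|\eta|_{s-1}^2 .
\]
Finally, $\int|\eta|_0^2\lesssim\Lambda^2t^{1/2}$ by \eqref{low}, because $\kappa\ge1/4$. Lemma \ref{lem:garding} and \eqref{UR} therefore give
\[
\sup_{[0,t]}|\eta|_s^2+\int|\eta|_{s-1/2}^2\lesssim\Lambda^2t^{1/2}+\varepsilon\mathsf B+X\mathsf B^2+\int|\eta|_{s-1}^2 .
\]
The last integral is absorbed by interpolation between $|\eta|_{s-1/2}$ and $|\eta|_0$. Thus the left member is $\lesssim(\Lambda^2+\varepsilon\mathsf H+X\mathsf H^2)t^{1/2}$. Since $t\in[1,T]$ is arbitrary and $\delta$ is small, we conclude that $\mathsf H\lesssim\Lambda$. Returning to \eqref{UR} and \eqref{etat}, we obtain
\begin{equation}\label{high}
U_k(u;I)+E_k(\eta;I)\lesssim\Lambda t_I^{1/4}\quad\text{for all admissible $I\subset[0,T]$.}
\end{equation}

{\bf Step 4}: Intermediate norms. By \eqref{Breg} and \eqref{high},
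\[
|\CA\eta|_{k+5/2}+|\pd_t\eta|_{k+1/2}\lesssim\Lambda\jp{t}^{1/4}.
\]
For $k\ge31$ we have $11/2\le(k+5/2)/6$ and $9/2\le(k+1/2)/6$. Interpolation with \eqref{low}, with exponents $1/6$ and $5/6$, gives
\begin{equation}\label{mid}
|\CA\eta|_{11/2}+|\pd_t\eta|_{9/2}\lesssim\Lambda\jp{t}^{-\nu}\le\Lambda\jp{t}^{-1}.
\end{equation}
Hence \eqref{sumest} and \eqref{Breg} imply
\begin{equation}\label{mid2}
\|\varphi\|_{H^6}+|\nabla'\eta|_{7/2}\lesssim\Lambda\jp{t}^{-\kappa-1/2},\qquad\|\pd_t\varphi\|_{H^6}\lesssim\Lambda\jp{t}^{-1}.
\end{equation}

{\bf Step 5}: Conclusion. We claim that $\|\varphi\|_{W^4_\infty}\lesssim\Lambda\jp{t}^{-1}$. For $N=2$, this follows from \eqref{supest}, \eqref{low} and \eqref{mid}, since
\[
\tfrac12(\kappa+\tfrac12)+\tfrac12(\kappa+1)=\kappa+\tfrac34\ge1 .
\]
For $N=3$, it follows from the same estimates and \eqref{kappa0}.

Lemma \ref{lem:mr} and \eqref{mid2} give $U_2(r;I)\lesssim\Lambda t_I^{-1}$. Since $u+\varphi=u^1+r$, we deduce from \eqref{u1}, \eqref{low}, \eqref{mid} and \eqref{mid2} that
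\[
K(I)\lesssim\Lambda t_I^{-1},\qquad U_2(u;I)\lesssim\Lambda t_I^{-\kappa-1/2},\qquad E_2(\eta;I)\lesssim\Lambda t_I^{-\kappa}.
\]
To bound $Y$, split the frequencies at $|\xi|=R\le1$ and at $|\xi|=1$. For $d\le2$ this gives
\[
\|\be\|_{W^2_\infty}\lesssim\|\jp{\xi}^2\widehat\eta\|_{L_1}\lesssim R^{1/2}|\eta|_0+R^{-1/2}|\nabla'\eta|_{5/2}.
\]
With $R=\jp{t}^{-1/2}$, the right member is $\lesssim\Lambda\jp{t}^{-\kappa-1/4}\le\Lambda\jp{t}^{-1/2}$. Also $\|\pd_t\be\|_{W^1_\infty}\lesssim|\pd_t\eta|_{5/2}\lesssim\Lambda\jp{t}^{-1}$. Thus $X\lesssim\Lambda$. The estimates just obtained contain \eqref{decay}, and \eqref{high} is \eqref{grow}.
\end{proof}

\section{Proof of Theorems \ref{thm:flat} and \ref{thm:orig}}\label{sec:proof}

\subsection{Solutions on a unit interval}
Put $D_j=\|u_0\|_{1,j}+|\eta_0|_{j+3/2}$.

\begin{lem}\label{lem:loc}
There are $\delta_0,r_0>0$ with the following property. If \eqref{comp} holds, $D_k<\infty$ and $D_3\le\delta_0$, then \eqref{flat} has a solution on $[0,1]$ with $U_j+E_j\lesssim D_j$ for $j=3,k$. It is the only solution with $U_k+E_k<\infty$ and $U_3\le r_0$.
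\end{lem}

\begin{proof}
We take $\delta_0\le r_0$ and write $U_j(\tilde u;t)=U_j(\tilde u;(0,t))$. Let $\tilde u$ satisfy $\tilde u(0)=u_0$, $U_k(\tilde u;1)<\infty$ and $U_3(\tilde u;1)\le r_0$. Solve
\[
\pd_t\eta+\tilde u'\cdot\nabla'\eta=\tilde u_N,\qquad\eta(0)=\eta_0 .
\]
By the standard theory of transport equations \cite[Chapter 3]{BCD}, $\eta\in C([0,1],H^{k+3/2})$. From \eqref{KP}, Gronwall's inequality and \eqref{moser} we obtain, first for $j=3$ and then for $j=k$,
\[
E_j(\eta;(0,t))\lesssim D_j+U_j(\tilde u;t).
\]
Let $\Psi\tilde u$ be the solution of \eqref{stokes} with the initial value $u_0$ and the data $f(\eta,\tilde u)$, $G(\eta,\tilde u)$, $h(\eta,\tilde u)-\eta e_N$. Fixed points of $\Psi$ are exactly the solutions of \eqref{flat}.

We treat the datum $-\eta e_N$ separately. To estimate its contribution on $(0,t)$, we may replace $\eta(\tau)$ by $\eta(t)$ for $\tau>t$. The squared norm of the resulting function in $H^1((0,1),H^{j+1/2})$ is $\lesssim D_j^2+\int_0^t|\pd_t\eta|_{j+1/2}^2\,d\tau$. Lemma \ref{lem:mr} and Lemma \ref{lem:nonl} (1), with $u_2=0$, thus give for $j=3,k$
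\[
U_j(\Psi\tilde u;t)^2\lesssim D_j^2+\int_0^tU_j(\tilde u;\tau)^2\,d\tau+r_0^2\,U_j(\tilde u;1)^2 .
\]
Set $n_j(u)=\sup_{0<t\le1}e^{-\lambda t}U_j(u;t)$. Choosing first $\lambda$ large and then $r_0$ small, we get
\[
n_j(\Psi\tilde u)\le CD_j+\tfrac12n_j(\tilde u).
\]
For large $C_1$ and small $\delta_0$, the map $\Psi$ therefore preserves the set
\[
\mathcal M=\{u:\ u(0)=u_0,\ n_j(u)\le C_1D_j\ \text{for $j=3,k$}\}.
\]
This set is not empty. It contains the solution of the heat equation in the coordinates $(x',z)$ with initial value $u_0$, with the Dirichlet condition at the bottom and the Neumann condition at the top. By weak compactness, $\mathcal M$ is complete for the metric $n_2$.

Take two fields $\tilde u^{(1)},\tilde u^{(2)}$ as at the beginning of the proof, with difference $\tilde w$ and heights $\eta^{(1)},\eta^{(2)}$. The difference of the heights is transported by $\tilde u^{(1)}$, with zero initial value and source $\tilde w_N-\tilde w'\cdot\nabla'\eta^{(2)}$. Since $\eta^{(2)}$ is bounded in $H^{9/2}$, we have
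\[
E_2(\eta^{(1)}-\eta^{(2)};(0,t))\lesssim U_2(\tilde w;t).
\]
We repeat the computation above with Lemma \ref{lem:nonl} (3). For suitable $\lambda$ and $r_0$ it shows that $n_2(\Psi\tilde u^{(1)}-\Psi\tilde u^{(2)})\le\frac12n_2(\tilde w)$. This proves both existence and uniqueness.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}
Lemma \ref{lem:loc} gives a solution on $[0,1]$, and $X(1)\lesssim\varepsilon$ by \eqref{Breg}. As long as a solution with $U_k+E_k<\infty$ exists, $X(T)$ is continuous in $T\ge1$. By Proposition \ref{prp:apriori}, there is $C_0$ such that $X(1)\le C_0\varepsilon$ and such that $X(T)\le\delta$ implies $X(T)\le C_0(\varepsilon+X(T)^2)$. If $\varepsilon_0$ is small, it follows that $X(T)\le2C_0\varepsilon$ on every interval of existence $[0,T]$. Hence \eqref{grow} and \eqref{decay} hold there.

Interpolating between the levels $j=2$ and $j=k$, we find
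\[
U_3(u;I)+E_3(\eta;I)\lesssim\varepsilon\,t_I^{-\kappa\frac{k-3}{k-2}+\frac1{4(k-2)}}\le\varepsilon .
\]
So the hypotheses of Lemma \ref{lem:loc} hold at time $T$, and the solution extends to $[0,T+1]$. By induction it is global. The same bound gives $U_3\le r_0$. Uniqueness follows by applying Lemma \ref{lem:loc} on successive unit intervals. \qed

\subsection{Proof of Theorem \ref{thm:orig}}
For $N=3$ we may assume $\kappa\ge\kappa_0$, since increasing $\kappa$ strengthens the conclusion. In both dimensions $\kappa\le d/4$, so that $[\eta_0]_\kappa\lesssim\|\eta_0\|_{L_1}$.

The map $\Theta(\cdot,0)$ differs from the identity by a small $H^{k+2}$ function. Thus $u_0=\Bv_0\circ\Theta(\cdot,0)$ satisfies
\[
\|u_0\|_{1,k}\lesssim\|u_0\|_{H^{k+1}}\lesssim\|\Bv_0\|_{H^{k+1}},
\]
and \eqref{comp} follows from the conditions on $\Bv_0$. Theorem \ref{thm:flat} provides a global solution $(\eta,u,p)$ for which $\|\be\|_{W^2_\infty}$ and $\|\pd_t\be\|_{W^1_\infty}$ are uniformly small. Hence $\Theta(\cdot,t)$ is a $C^2$ diffeomorphism of $\Omega$ onto $\Omega(t)$, with bounds independent of $t$. The functions $\Bv=u\circ\Theta^{-1}$ and $\mathfrak q=p\circ\Theta^{-1}$ solve \eqref{NS}, and \eqref{decay} gives the stated rates. \qed

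\end{document}
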